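\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{sublm}{Sublemma}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cz}{Calder\'on--Zygmund\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sha}{\mathbb{S}}
\newcommand{\QQ}{[w]_{A_2}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A telescoping estimate of shifts]{A telescoping proof of the sharp
weighted estimate of dyadic shifts on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a dyadic shift of complexity $m,n$ on a geometrically doubling
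metric space has norm at most $C\sqrt{(m+1)(n+1)}\,[w]_{A_2}$ in $L^2(w)$.
This contains the main theorem of F.~Nazarov and A.~Volberg, ``A simple sharp
weighted estimate of the dyadic shifts on metric spaces with geometric
doubling''. The proof consists of an elementary inequality for the cube root of
a product, a telescoping sum, and Doob's maximal inequality. It needs no
stopping cubes, sparse families, Carleson embeddings or weak type estimates.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Let us first recall the $A_2$ theorem, which is due to Hyt\"onen \cite{H}.

\begin{thm}
\label{A2}
For every \cz operator $T$ on $\R^d$ and every $w\in A_2$,
$$
\|T\|_{L^2(w)\to L^2(w)}\le C(T)\,\QQ\,.
$$
\end{thm}

The dyadic road to this theorem has two parts: 1) $T$ is written as an average
of dyadic shifts and paraproducts, 2) each shift is estimated linearly in $\QQ$
and polynomially in its complexity. See \cite{HPTV} for $\R^d$ and \cite{NRV}
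for metric spaces. This note is about the second part.

For shifts, the bound linear in $\QQ$ was found by Lacey, Petermichl and Reguera
\cite{LPR}, with a constant exponential in the complexity. The constant became
polynomial in \cite{HPTV}. Nazarov and Volberg \cite{NV} gave a much shorter
proof, valid on metric spaces. They expand in weighted Haar functions, which
produces four sums, and they handle these by a Carleson measure built from the
function $(xy)^\alpha$, a stopping time, and maximal estimates in $L^q$ with $q$
near $1$. Linear growth in the complexity was reached in \cite{HLM} and by Treil
\cite{T}. Treil transfers to shifts the abstract Bellman function that comes
from Wittwer's weighted estimate of Haar multipliers \cite{Wit}.

Later proofs use sparse domination, see Lerner \cite{Ler1}, Lacey \cite{Lac},
and the recent \cite{CLR}. For shifts, the most direct of these that we know is
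the one of Culiuc, Di Plinio and Ou \cite{CDO}, who proved the following.

\begin{thm}
\label{sparse}
Given a dyadic lattice in $\R^d$ and compactly supported $f,g\in L^1$, there is
a sparse family $\mathcal S$ such that for each normalized shift $\sha_{m,n}$ on
this lattice
$$
|(\sha_{m,n}f,g)|\le C(d)\,(m+n+1)\sum_{Q\in\mathcal S}
\La |f|\Ra_Q\La |g|\Ra_Q\,|Q|\,.
$$
\end{thm}

Here ``sparse'' means that the cubes contain disjoint subsets of proportional
measure. The scheme in \cite{CDO} is to select stopping cubes, separate the
scales, make \cz decompositions of both functions, estimate the four resulting
terms, and iterate. After that the sparse sum is estimated by weighted maximal
functions, as in Cruz-Uribe--Martell--P\'erez \cite{CMP}. This scheme also covers
non-cancellative shifts, which are considered neither in \cite{NV} nor here.

We keep only the last step, the one with maximal functions. Everything before it
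is replaced by one observation. If $f,g>0$, then the oscillations of $f$ and $g$
on a cube are controlled by the expected decrease of the single quantity
$(\La f\Ra\La g\Ra)^{1/3}$, and these decreases telescope. Nothing has to be
selected or iterated, and Theorems \ref{A2} and \ref{sparse} are not used.

Several ingredients are borrowed. The function $(xy)^\alpha$ is used by Beznosova
\cite{Bez} and in \cite{NV}, where it is evaluated at the averages of the weights
$w$, $w^{-1}$. We evaluate it at the averages of the test functions. Passing to
mean oscillations, and bounding them by the decrease of a concave function over
several generations at once, is the plan of \cite{T}. The first inequality in the
proof of our Sublemma is the classical comparison of the total variation and
Hellinger distances, see Le Cam \cite{LeC}. The function of the running maximum
that we telescope is of the kind used to prove Doob's inequality in \cite{Bur}
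and \cite{ABP}. The final step is the argument of \cite{CMP}, written for a
bilinear maximal function, as for instance in \cite{Ler2}. What is new, to our
knowledge, is Lemma \ref{key} with its proof, and the resulting factor
$\sqrt{(m+1)(n+1)}$.

\section{Shifts of complexity $m,n$ and their weighted norm}
\label{shifts}

The setting is that of \cite{NV}. We have a compact geometrically doubling metric
space $X$, a doubling measure $\mu$ on it, and a finite lattice $\cD$ of Christ's
cubes \cite{Chr}. Thus $\cD$ is made of finite partitions $\cE_0,\dots,\cE_N$ of
$X$ into sets of positive finite measure, and each partition refines the previous
one. It is convenient to put $\cE_k=\cE_N$ for $k>N$. We write
$$
(f,g)=\int_X fg\,d\mu\,,\qquad
\La f\Ra_L=\frac1{\mu(L)}\int_L f\,d\mu\,,\qquad
f_k=\E_kf=\sum_{L\in\cE_k}\La f\Ra_L\,\chi_L\,.
$$

Every cube $I\in\cE_k$, $k<N$, carries at most $M$ Haar functions $h_I^i$. They
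vanish outside $I$, are constant on the cubes of $\cE_{k+1}$, and satisfy
\begin{equation}
\label{haar}
\int_I h_I^i\,d\mu=0\,,\qquad \|h_I^i\|_\infty\le \frac{H}{\sqrt{\mu(I)}}\,.
\end{equation}
The numbers $M$ and $H$ depend only on the doubling constants and on the
parameters of Christ's construction. Cubes of generations $k\ge N$ carry no Haar
functions.

\begin{df*}
Let $m,n\ge0$. A \emph{dyadic shift of complexity $m,n$} is an operator
$$
\sha_{m,n}f=\sum_{k=0}^N\,\sum_{L\in\cE_k}\,
\sum_{\substack{I\in\cE_{k+m},\ J\in\cE_{k+n}\\ I,J\subset L}}\,
\sum_{i,j}c^{\,i,j}_{L,I,J}\,(f,h_I^i)\,h_J^j\,,\qquad
|c^{\,i,j}_{L,I,J}|\le\frac{\sqrt{\mu(I)}\sqrt{\mu(J)}}{\mu(L)}\,.
$$
\end{df*}

For a weight $w>0$ let $\sigma=w^{-1}$, let $\|\cdot\|_w$ be the norm of
$L^2(w\,d\mu)$, and let
$$
\QQ=\max_{L\in\cD}\La w\Ra_L\La\sigma\Ra_L\,.
$$

\begin{thm}
\label{main}
If $\QQ<\infty$, then for every shift of complexity $m,n$ and every
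$f\in L^2(w\,d\mu)$
\begin{equation}
\label{maineq}
\|\sha_{m,n}f\|_w\le 192\,M^2H^2\sqrt{(m+1)(n+1)}\;\QQ\,\|f\|_w\,.
\end{equation}
\end{thm}

The main theorem of \cite{NV} is this estimate with the factor $C\,(m+n+1)^a$
for some fixed $a$. Since $\sqrt{(m+1)(n+1)}\le m+n+1$, we obtain it with $a=1$.

\begin{rem*}
The metric and the doubling property enter only through $M$ and $H$. The proof
works for any nested partitions of any finite measure space. As the constant does
not depend on $N$, the theorem also bounds, uniformly, all finite partial sums of
a shift on an infinite lattice.
\end{rem*}

\section{The crux of the matter: a reduction to one unweighted estimate}
\label{crux}

Fix $f\in L^2(w\,d\mu)$ and $g\in L^2(\sigma\,d\mu)$. They are integrable, because
$w$ and $\sigma$ are. Each of them is a combination, with coefficients
$\pm1,\pm\sqrt{-1}$, of four non-negative functions whose norms add up to at most
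twice its own norm. So, by duality, \eqref{maineq} will follow if we prove
\begin{equation}
\label{goal}
|(\sha_{m,n}f,g)|\le 48\,M^2H^2\sqrt{(m+1)(n+1)}\;\QQ\,\|f\|_w\|g\|_\sigma
\end{equation}
for $f,g\ge0$. Adding $\varepsilon>0$ to both functions and letting
$\varepsilon\to0$, we may assume that $f,g>0$.

\begin{df*}
The mean oscillation of $f$ over $r$ generations is
$$
D_k^rf:=\E_k|f_{k+r}-f_k|\,.
$$
\end{df*}

Take $L\in\cE_k$ and $I\in\cE_{k+m}$, $I\subset L$. The function $h_I^i$ is constant
on the cubes of $\cE_{k+m+1}$ and has integral zero, while $f_k$ is constant on $I$.
Hence $(f,h_I^i)=(f_{k+m+1}-f_k,h_I^i)$, and \eqref{haar} gives
$$
\sum_{I,i}\sqrt{\mu(I)}\,|(f,h_I^i)|\le MH\int_L|f_{k+m+1}-f_k|\,d\mu\,.
$$
The same holds for $g$, with $n$ in place of $m$. By the bound on the coefficients,
$L$ contributes to $|(\sha_{m,n}f,g)|$ at most
$M^2H^2\int_L (D_k^{m+1}f)(D_k^{n+1}g)\,d\mu$. We add over $L$ and $k$ and apply the
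Cauchy--Schwarz inequality:
\begin{equation}
\label{CS}
|(\sha_{m,n}f,g)|\le M^2H^2
\bigg(\sum_{k=0}^N\int_X\frac{g_k}{f_k}\,(D_k^{m+1}f)^2d\mu\bigg)^{1/2}
\bigg(\sum_{k=0}^N\int_X\frac{f_k}{g_k}\,(D_k^{n+1}g)^2d\mu\bigg)^{1/2}.
\end{equation}
One lemma takes care of both factors.

\begin{lm}
\label{key}
For positive $f,g\in L^1(\mu)$ and any integer $r\ge1$,
$$
\sum_{k=0}^N\int_X\frac{g_k}{f_k}\,(D_k^rf)^2\,d\mu
\le 12\,r\int_X\max_k\,(f_kg_k)\,d\mu\,.
$$
\end{lm}

\begin{proof}
We start with what happens on a single cube.

\begin{sublm}
Let $F,G>0$ be functions on a probability space, with finite means $x=\La F\Ra$,
$y=\La G\Ra$. Put $u=(xy)^{1/3}$. Then
$$
\frac yx\,\La|F-x|\Ra^2\le 12\,u^2\Big(u-\big\La(FG)^{1/3}\big\Ra\Big)\,.
$$
\end{sublm}

\begin{proof}[Proof of the Sublemma]
Both sides are homogeneous of degree one in $F$ and in $G$, so let $x=y=1$. By the
Cauchy--Schwarz inequality and $(\sqrt F+1)^2\le 2F+2$,
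$$
\La|F-1|\Ra^2\le\big\La(\sqrt F+1)^2\big\Ra\,\big\La(\sqrt F-1)^2\big\Ra
\le 4\,\big(2-2\La\sqrt F\Ra\big)\,.
$$
The inequality of arithmetic and geometric means says that
$3(FG)^{1/3}\le\sqrt F+\sqrt F+G$. Averaging it, we get
$2-2\La\sqrt F\Ra\le 3-3\La(FG)^{1/3}\Ra$, as required.
\end{proof}

Now put
$$
u_k=(f_kg_k)^{1/3}\,,\qquad U_k=\max_{0\le j\le k}u_j\,.
$$
We apply the Sublemma on each $L\in\cE_k$, with the measure $\mu/\mu(L)$, to
$F=f_{k+r}$ and $G=g_{k+r}$. The result is
$$
\frac{g_k}{f_k}\,(D_k^rf)^2\le 12\,u_k^2\,(u_k-\E_ku_{k+r})\,.
$$
In particular the last bracket is non-negative, so we may increase $u_k^2$ to
$U_k^2$. Since $U_k$ is constant on the cubes of $\cE_k$, integration removes $\E_k$:
\begin{equation}
\label{onestep}
\int_X\frac{g_k}{f_k}\,(D_k^rf)^2\,d\mu\le 12\int_X U_k^2\,(u_k-u_{k+r})\,d\mu\,.
\end{equation}

The integrands on the right telescope at every point. Indeed, let
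$B_k=U_k^2\,(U_k-u_k)$, so that $0\le B_k\le U_N^3$ for all $k$. Using
$U_k\le U_{k+r}$ and $u_{k+r}\le U_{k+r}$, we see that
$$
U_k^2\,(u_k-u_{k+r})+B_k=U_k^2\,(U_k-u_{k+r})\le U_k^2\,(U_{k+r}-u_{k+r})\le B_{k+r}\,.
$$
Therefore
$$
\sum_{k=0}^N U_k^2\,(u_k-u_{k+r})\le\sum_{k=0}^N(B_{k+r}-B_k)
\le\sum_{k=N+1}^{N+r}B_k\le r\,U_N^3=r\max_k\,(f_kg_k)\,.
$$
Together with \eqref{onestep} this proves the lemma.
\end{proof}

\begin{rem*}
The square root would not do in place of the cube root. For $F=G$ the difference
$\sqrt{xy}-\La\sqrt{FG}\Ra$ vanishes, however much $F$ oscillates.
\end{rem*}

We use Lemma \ref{key} for the pair $f,g$ with $r=m+1$, and for the pair $g,f$ with
$r=n+1$. Then \eqref{CS} becomes
\begin{equation}
\label{unweighted}
|(\sha_{m,n}f,g)|\le 12\,M^2H^2\sqrt{(m+1)(n+1)}\int_X\max_k\,(f_kg_k)\,d\mu\,.
\end{equation}

Only now does the weight appear. For an integrable weight $v>0$ and $\phi\ge0$ let
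$$
\cM_v\phi=\max_k\frac{\E_k(\phi v)}{\E_kv}
$$
be the dyadic maximal function with respect to $v\,d\mu$. Doob's inequality
\cite[Ch.~VII]{Doob} states that $\|\cM_v\phi\|_v\le2\|\phi\|_v$. Since
$f=(fw)\sigma$ and $g=(g\sigma)w$, for every $k$ we have
$$
f_kg_k\le\sigma_kw_k\,\cM_\sigma(fw)\,\cM_w(g\sigma)
\le\QQ\,\cM_\sigma(fw)\,\cM_w(g\sigma)\,.
$$
We insert $1=\sigma^{1/2}w^{1/2}$ and apply the Cauchy--Schwarz and Doob inequalities:
$$
\int_X\max_k\,(f_kg_k)\,d\mu
\le\QQ\,\|\cM_\sigma(fw)\|_\sigma\,\|\cM_w(g\sigma)\|_w
\le 4\,\QQ\,\|f\|_w\|g\|_\sigma\,.
$$
With \eqref{unweighted} this gives \eqref{goal}, and Theorem \ref{main} is proved.
\qed

\begin{thebibliography}{HPTV}

\bibitem[ABP]{ABP} {\sc B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer,
J. Temme}, {\em A trajectorial interpretation of Doob's martingale inequalities},
Ann. Appl. Probab. {\bf 23} (2013), 1494--1505.

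\bibitem[Bez]{Bez} {\sc O. Beznosova}, {\em Linear bound for the dyadic paraproduct
on weighted Lebesgue space $L_2(w)$}, J. Funct. Anal. {\bf 255} (2008), 994--1007.

\bibitem[Bur]{Bur} {\sc D. L. Burkholder}, {\em Explorations in martingale theory and
its applications}, Lecture Notes in Math. {\bf 1464}, Springer, 1991, 1--66.

\bibitem[Chr]{Chr} {\sc M. Christ}, {\em A $T(b)$ theorem with remarks on analytic
capacity and the Cauchy integral}, Colloq. Math. {\bf 60/61} (1990), 601--628.

\bibitem[CLR]{CLR} {\sc J. M. Conde Alonso, E. Lorist, G. Rey}, {\em Cancellative
sparse domination}, arXiv:2603.08446.

\bibitem[CMP]{CMP} {\sc D. Cruz-Uribe, J. M. Martell, C. P\'erez}, {\em Sharp weighted
estimates for classical operators}, Adv. Math. {\bf 229} (2012), 408--441.

\bibitem[CDO]{CDO} {\sc A. Culiuc, F. Di Plinio, Y. Ou}, {\em Uniform sparse domination
of singular integrals via dyadic shifts}, arXiv:1610.01958.

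\bibitem[D]{Doob} {\sc J. L. Doob}, {\em Stochastic Processes}, Wiley, New York, 1953.

\bibitem[H]{H} {\sc T. Hyt\"onen}, {\em The sharp weighted bound for general
Calder\'on--Zygmund operators}, Ann. of Math. (2) {\bf 175} (2012), 1473--1506.

\bibitem[HLM]{HLM} {\sc T. Hyt\"onen, M. Lacey, H. Martikainen, T. Orponen,
M. C. Reguera, E. Sawyer, I. Uriarte-Tuero}, {\em Weak and strong type estimates for
maximal truncations of Calder\'on--Zygmund operators on $A_p$ weighted spaces},
arXiv:1103.5229.

\bibitem[HPTV]{HPTV} {\sc T. Hyt\"onen, C. P\'erez, S. Treil, A. Volberg}, {\em Sharp
weighted estimates for dyadic shifts and the $A_2$ conjecture}, arXiv:1010.0755.

\bibitem[Lac]{Lac} {\sc M. Lacey}, {\em An elementary proof of the $A_2$ bound},
arXiv:1501.05818.

\bibitem[LPR]{LPR} {\sc M. Lacey, S. Petermichl, M. C. Reguera}, {\em Sharp $A_2$
inequality for Haar shift operators}, arXiv:0906.1941.

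\bibitem[LeC]{LeC} {\sc L. Le Cam}, {\em Convergence of estimates under dimensionality
restrictions}, Ann. Statist. {\bf 1} (1973), 38--53.

\bibitem[Ler1]{Ler1} {\sc A. K. Lerner}, {\em A simple proof of the $A_2$ conjecture},
Int. Math. Res. Not. (2013), no. 14, 3159--3170.

\bibitem[Ler2]{Ler2} {\sc A. K. Lerner}, {\em The one-sided $A_2$ theorem via sparse
domination}, arXiv:2612.03762.

\bibitem[NRV]{NRV} {\sc F. Nazarov, A. Reznikov, A. Volberg}, {\em The proof of $A_2$
conjecture in a geometrically doubling metric space}, arXiv:1106.1342.

\bibitem[NV]{NV} {\sc F. Nazarov, A. Volberg}, {\em A simple sharp weighted estimate of
the dyadic shifts on metric spaces with geometric doubling}, arXiv preprint, April 2011.

\bibitem[T]{T} {\sc S. Treil}, {\em Sharp $A_2$ estimates of Haar shifts via Bellman
function}, arXiv:1105.2252.

\bibitem[Wit]{Wit} {\sc J. Wittwer}, {\em A sharp estimate on the norm of the martingale
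transform}, Math. Res. Lett. {\bf 7} (2000), 1--12.

\end{thebibliography}

\end{document}
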